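\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Global solutions to two-phase problems]{A two-point proof of the Liouville theorem for nonlinear two-phase free boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the De Silva--Savin classification of global Lipschitz solutions to fully nonlinear two-phase free boundary problems. It rests on a maximum principle for a function of two points, and it does not need the operator to be concave or convex.
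\end{abstract}

\maketitle

\section{Introduction}

In the model two-phase problem, a function $u$ is harmonic where it does not vanish, and its slopes on the two sides of the zero set satisfy $(u_\nu^+)^2-(u_\nu^-)^2=1$. The monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF} shows that solutions are Lipschitz, and that a global Lipschitz solution which changes sign is linear on each side of a hyperplane. Together with Caffarelli's theory of flat free boundaries \cite{C}, this confines singularities to the points where the negative phase degenerates.

No such formula is available for the problem
\be\label{fb}
\begin{cases}
\F(D^2u)=0 & \text{in } \{u>0\}\cup\{u\le 0\}^\circ,\\
u_\nu^+=G(u_\nu^-) & \text{on } \Gamma(u):=\p\{u>0\}.
\end{cases}
\ee
Here $\F$ is uniformly elliptic, $G:(0,\infty)\to(0,\infty)$ is strictly increasing and of class $C^1$, and $u_\nu^\pm$ are the slopes of $u^\pm=\max\{\pm u,0\}$ at the free boundary. In the plane, Lipschitz regularity and the classification of global solutions are due to Caffarelli, De Silva and Savin \cite{CDS}. In all dimensions, De Silva and Savin proved Lipschitz regularity when $G$ is asymptotically linear \cite{DS1}. In \cite{DS2} they proved the following theorem under the additional hypothesis that $\F$ is concave or convex.

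\begin{thm}\label{main}
Suppose that $\F(tM)=t\F(M)$ for all $t>0$. Let $u$ be a Lipschitz viscosity solution to \eqref{fb} in $\R^n$ with $\Gamma(u)\ne\emptyset$. Then either $u^-\equiv0$, or
$$u(x)=G(b)\,\big((x-x_0)\cdot e\big)^+-b\,\big((x-x_0)\cdot e\big)^-$$
for some $b>0$, $x_0\in\R^n$ and unit vector $e$.
\end{thm}

The condition $\Gamma(u)\neq\emptyset$, which is implicit in \cite{DS2}, excludes only constants. Indeed, if it fails, then $u$ has a sign and solves $\F(D^2u)=0$ in $\R^n$. The result of \cite{DS2} is quoted with the concavity hypothesis in the survey \cite{FLS} and in the recent paper \cite{NST}, and we know of no other proof. We do not discuss the variant for quasilinear equations that is also given in \cite{DS2}.

The main task is to show that $u$ is close to a two-plane solution at large scales. In \cite{DS2} this is done by expanding $u$ to second order at a free boundary point where the slope is almost maximal. The expansion requires a weak Evans--Krylov estimate and a Liouville theorem for a transmission problem, an improvement of flatness around quadratic polynomials, and a dichotomy that is iterated from one scale to the next. We replace all of these with the following estimate.

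\begin{prop}[Two-point estimate]\label{key}
There is $h\in(0,1/4)$, depending only on $n$ and the ellipticity constants, with the following property. Let $\F$ be as in Theorem \ref{main}, let $G(1)=1$, and let $u$ solve \eqref{fb} in $B_2$ with $0<|u(0)|<h$. Suppose that for some $\delta\in(0,h]$ and all $x,y\in\overline B_1$,
\begin{align}
|u(x)-u(y)|&\le(1+\delta h^2)\,|x-y|,\label{lip}\\
|u(x)-u(y)|&\le(1-\delta)\,|x-y|\qquad\text{whenever } |u(x)|=h.\label{gap}
\end{align}
Then $|\nabla u(0)|\le1$.
\end{prop}

Thus a loss of slope on the level sets $\{u=\pm h\}$ is felt at the origin, whatever the free boundary looks like in between. It follows that a blow-down of a global solution retains the full Lipschitz constant, and then the strong maximum principle makes it a two-plane solution. The usual first order improvement of flatness finishes the proof.

To prove Proposition \ref{key} we maximize a perturbation of $u(x)-u(y)-|x-y|$. Since $G(1)=1$, this function is exactly borderline for the free boundary condition. We add one term which has no first order effect at a zero of $u$, and which is strictly convex as $x$ and $y$ move apart. We subtract a cutoff with a corner at $u=0$, which pushes the two test slopes to opposite sides of $1$. The corner rules out a maximum on the free boundary, and the convexity rules out a maximum elsewhere.

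Doubling the variables to bound a gradient is the method of Ishii and Lions \cite{IL}. It was used for a two-phase problem for the infinity Laplacian by Ara\'ujo, Teixeira and Urbano \cite{ATU}, and sharp gradient bounds are derived from two-point functions by Andrews and Xiong \cite{AX}. The plan of playing the maximal slope against the behavior at large scales comes from \cite{DS2}, as does the argument for Lemma \ref{rigid}. What we add is the function \eqref{Psi} and its use at the free boundary.

Section 2 contains definitions and the results that we quote. In Section 3 we deduce Theorem \ref{main} from Proposition \ref{key}, which is proved in Section 4. The improvement of flatness is known, but it is written out in \cite{DFS} only for $G(t)=\sqrt{1+t^2}$. We include a proof in Section 5, which allows $G'$ to vanish.

\section{Preliminaries}

Throughout, $\F$ is positively homogeneous of degree one and
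$$\M^-(N)\le\F(M+N)-\F(M)\le\M^+(N)$$
for all symmetric matrices $M,N$, where $\M^\pm$ are the Pucci operators with constants $0<\lambda\le\Lambda$. A constant is universal if it depends only on $n,\lambda,\Lambda$. We write $x=(x',x_n)$ and $L=\{x_n=0\}$. Our notion of solution is that of \cite{DS2}.

\begin{defn}
A continuous function $u$ is a viscosity solution to \eqref{fb} if it satisfies the first line of \eqref{fb} in the viscosity sense and the following holds. Let $x_0\in\Gamma(u)$, $a,b>0$ and $\psi\in C^2$, with $\psi(x_0)=0$ and $|\nabla\psi(x_0)|=1$. If $a\psi^+-b\psi^-\le u$ near $x_0$, then $a\le G(b)$. If $a\psi^+-b\psi^-\ge u$ near $x_0$, then $a\ge G(b)$.
\end{defn}

We use the following standard facts (see \cite[Chapters 4 and 5]{CC}). Solutions to $\F(D^2v)=0$ have interior $C^{1,\alpha}$ estimates. They and their directional derivatives obey the Harnack inequality and the strong maximum principle. By Hopf's lemma, if $g\ge0$ and $\M^-(D^2g)\le0$ in a half-space bounded by $L$, then either $g\equiv0$ or $g\ge c|x_n|$ near the origin for some $c>0$.

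\begin{lem}\label{touch}
Let $u$ be a viscosity solution to \eqref{fb}, $a,b>0$ and $\psi\in C^2$. If $u^+/a-u^-/b-\psi$ has a local minimum at $x_0$, then at that point
\begin{align*}
\F(D^2\psi)&\le0 &&\text{if } u(x_0)\ne0,\\
a|\nabla\psi|&\le G(b|\nabla\psi|) &&\text{if } u(x_0)=0 \text{ and } \nabla\psi(x_0)\ne0.
\end{align*}
At a local maximum the opposite inequalities hold.
\end{lem}

\begin{proof}
The first case follows from the homogeneity of $\F$. In the second case $x_0\in\Gamma(u)$, for otherwise $u\equiv0$ near $x_0$ by the strong maximum principle, and then $\nabla\psi(x_0)=0$. We may assume that $\psi(x_0)=0$. Then $a\psi^+-b\psi^-$ touches $u$ at $x_0$, and the definition applies.
\end{proof}

We need nothing else about \eqref{fb}. From now on, a \emph{solution} is any continuous function with the property stated in Lemma \ref{touch}. Translations and the rescalings $u(Rx)/R$ preserve solutions. For $\beta>0$, the function
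$$T_\beta u:=\frac{u^+}{G(\beta)}-\frac{u^-}{\beta}\qquad\text{is a solution for}\qquad G_\beta(t):=\frac{G(\beta t)}{G(\beta)},$$
and $G_\beta(1)=1$. By cutting segments at their first and last zeros, we see that the Lipschitz constant of a global solution is $\Lip(u)=\sup_{\{u\ne0\}}|\nabla u|$.

The next lemma is observed in \cite{DS1}.

\begin{lem}\label{limit}
A locally uniform limit $u$ of solutions $u_k$ is a solution.
\end{lem}

\begin{proof}
This is standard in $\{u\ne0\}$. Suppose that $u\ge a\psi^+-b\psi^-$ near $0$, with $u(0)=\psi(0)=0$, $|\nabla\psi(0)|=1$ and $a>G(b)$. Take $a'<a$ and $b'>b$ with $a'>G(b')$. Then $u^+/a'-u^-/b'\ge\psi+c|\psi|$ near $0$ for some $c>0$. Let $\phi=\psi+K\psi^2-|x|^2$, with $K$ so large that $\F(D^2\phi(0))>0$. The function $u^+/a'-u^-/b'-\phi$ has a strict local minimum at $0$. Hence $u_k^+/a'-u_k^-/b'-\phi$ has local minima at points $x_k\to0$, where both inequalities of Lemma \ref{touch} fail for large $k$. Contact from above is treated in the same way.
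\end{proof}

Finally we quote two results. The first is the theorem on sums \cite[Theorem 3.2]{CIL}, combined with the equation.

\begin{thm}\label{sums}
Let $v$ and $w$ be viscosity solutions to $\F(D^2\,\cdot)=0$ near $x$ and $y$ respectively, and let $\phi\in C^2$. Suppose that $v(x+\xi)-w(y+\eta)-\phi(\xi,\eta)$ has a local maximum at $\xi=\eta=0$. Then for each $\theta>0$ there are symmetric matrices $X,Y$ such that
$$\F(X)\ge0\ge\F(Y),\qquad \begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\phi(0,0)+\theta I.$$
\end{thm}

The second is \cite[Theorem 3.2]{DFS}. It is used only in Section 5.

\begin{thm}\label{lin}
Let $\gamma\ge0$ and $v\in C(B_1)$, with $|v|\le1$ and $\F(D^2v)=0$ in $B_1\setminus L$. Suppose that $p\le\gamma q$ (resp.\ $p\ge\gamma q$) whenever a function $P(x')+px_n^+-qx_n^-$, with $P$ a quadratic polynomial, touches $v$ from below (resp.\ above) at a point of $L$. Then there are $\xi'\in\R^{n-1}$ and $q\in\R$, with $|\xi'|,|q|\le C_1$, such that
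$$|v-v(0)-\xi'\cdot x'-\gamma qx_n^++qx_n^-|\le C_1r^{1+\alpha}\quad\text{in } B_r,\qquad 0<r\le1/4.$$
The constants $C_1,\alpha>0$ are universal.
\end{thm}

\section{The proof of Theorem \ref{main}}

We first show that a solution whose slope reaches its Lipschitz constant is affine.

\begin{lem}\label{rigid}
Let $u$ be a solution in $\R^n$ with $G(1)=1$ and $\Lip(u)\le1$. If $|\nabla u(z)|=1$ at a point where $u(z)\ne0$, then $u$ is affine.
\end{lem}

\begin{proof}
Say $u(z)>0$ and $\nabla u(z)=e_n$. By the strong maximum principle, $\p_nu\equiv1$ in the component $O$ of $\{u>0\}$ that contains $z$. Hence $\nabla u\equiv e_n$ in $O$, and after a translation $u=x_n$ there. Since $u=0$ on $\p O$, we have $O=\{x_n>0\}$.

In $\{x_n<0\}$ the function $g=\min\{u,0\}-x_n$ is nonnegative, because $\Lip(u)\le1$, and it satisfies $\M^-(D^2g)\le0$. If $g\equiv0$, then $u\equiv x_n$. Otherwise Hopf's lemma gives $u\ge x_n^+-(1-c)x_n^-$ near $0$ for some $c\in(0,1)$. Then $1\le G(1-c)$ by Lemma \ref{touch}, which is false. If $u(z)<0$, we argue in the same way with $g=x_n-u^+$ in $\{x_n>0\}$.
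\end{proof}

\begin{lem}\label{down}
Let $u$ be a solution in $\R^n$ with $G(1)=1$, $u(0)=0$ and $\Lip(u)=1$. Then there are $R_k\to\infty$ and a unit vector $e$ such that $u_k(x):=u(R_kx)/R_k$ converges locally uniformly to $x\cdot e$.
\end{lem}

\begin{proof}
Given $\delta\in(0,h]$, choose $\beta<1$ so that $1/\beta$ and $1/G(\beta)$ lie in $(1,1+\delta h^2]$. Since $\Lip(u)=1$, there is a point $z$ with $u(z)\ne0$ and $|\nabla T_\beta u(z)|>1$. For all large $R$, the function $T_\beta u(z+Rx)/R$ satisfies every hypothesis of Proposition \ref{key} except possibly \eqref{gap}, and it violates the conclusion. So \eqref{gap} fails for it.

We apply this with $\delta_k\to0$, taking $R_k\ge|z_k|$ and $R_k\to\infty$. We obtain points $x_k\ne y_k$ in $\overline B_2$ with
$$|u_k(x_k)|\ge\frac h2,\qquad |u_k(x_k)-u_k(y_k)|\ge\frac{1-\delta_k}{1+\delta_k}\,|x_k-y_k|.$$
Along a subsequence $x_k\to\bar x$, $y_k\to\bar y$, and $u_k\to\bar u$ locally uniformly. By Lemma \ref{limit}, $\bar u$ is a solution, and $\Lip(\bar u)\le1$, $\bar u(0)=0$, $\bar u(\bar x)\ne0$.

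We claim that $|\nabla\bar u(\bar x)|=1$. If $\bar y\ne\bar x$, this holds because $\bar u$ is affine with slope $1$ on the segment from $\bar x$ to $\bar y$. If $\bar y=\bar x$, it holds because $u_k\to\bar u$ in $C^1$ near $\bar x$. Lemma \ref{rigid} now gives $\bar u=x\cdot e$.
\end{proof}

The last ingredient is the improvement of flatness of De Silva, Ferrari and Salsa; see \cite[Lemma 5.1]{DFS}, and \cite[Section 3]{DS1} for the statement with a general $G$.

\begin{prop}\label{flat}
There are $r,\eps_0\in(0,1)$ and $C_0$, depending on $n,\lambda,\Lambda,G$, with the following property. Let $u$ be a solution in $B_1$ with $u(0)=0$ and
$$|T_\beta u-x\cdot e|\le\eps\quad\text{in }B_1,$$
where $0<\eps\le\eps_0$, $\beta\in[1/2,2]$ and $|e|=1$. Then there are $\beta'$ with $|\beta'-\beta|\le C_0\eps$ and a unit vector $e'$ such that
$$|T_{\beta'}u-x\cdot e'|\le r\eps/2\quad\text{in }B_r.$$
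\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $u^-\not\equiv0$ and $0\in\Gamma(u)$, and put
$$a=\Lip(u^+),\qquad b=\Lip(u^-)>0.$$
We may replace $G(t)$ by $G(t)+((t-b)^+)^2$. Indeed, increasing $G$ only weakens the condition of Lemma \ref{touch} at a minimum, while at a maximum the argument of $G$ is at most $b$. Now $G$ is unbounded, so there is $\beta\ge b$ for which
$$\Lip(T_\beta u)=\max\{a/G(\beta),\,b/\beta\}=1.$$
It suffices to prove that $T_\beta u=x\cdot e$ with $|e|=1$. For then $\beta=\Lip(u^-)=b$, and we have not changed $G(b)$.

We may therefore assume that $G(1)=1$ and $\Lip(u)=1$. By Lemma \ref{down}, $|u-x\cdot e|\le\eps_kR_k$ in $B_{R_k}$, with $\eps_k\to0$. For large $k$ we can iterate Proposition \ref{flat}, starting from $\beta=1$. For every $j\ge0$ this gives $\beta_{k,j}$ and a unit vector $e_{k,j}$ with
$$|T_{\beta_{k,j}}u-x\cdot e_{k,j}|\le2^{-j}\eps_k\,r^jR_k\quad\text{in }B_{r^jR_k},\qquad|\beta_{k,j}-1|\le2C_0\eps_k.$$
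Fix $R>0$, choose $j=j(k)$ with $R\le r^jR_k<R/r$, and let $k\to\infty$. We find that $u$ is linear with slope $1$ in $B_R$. Since $R$ is arbitrary, the proof is complete.
\end{proof}

\section{The two-point estimate}

\begin{proof}[Proof of Proposition \ref{key}]
Below, $C$ denotes universal constants that do not depend on $h$, and $h$ is small. Let $\eps=\delta h^2$ and
\be\label{Psi}
\Psi(x,y,t,s)=t-s-|x-y|+\delta\,\tau^{5/4}-\eps\,\rho(x,t)^4-\eps\,\rho(y,s)^4,
\ee
where
$$\tau=\big(t|t|-s|s|\big)^+,\qquad\rho(x,t)=\big(|x|-2|t|\big)^+.$$
We claim that
$$Z(x,y):=\Psi(x,y,u(x),u(y))\le0\quad\text{on }D\times D,\qquad D:=\overline B_1\cap\{|u|\le h\}.$$
Since $0<|u(0)|<h$, the origin is interior to $D$ and $\rho(x,u(x))$ vanishes near it. So the claim gives $u(x)-u(y)\le|x-y|$ near the origin, as required.

Suppose instead that $Z$ has a positive maximum on $D\times D$, at the point $(x,y)$. Put $t=u(x)$ and $s=u(y)$. Then $t>s$, so $x\ne y$, and we set
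$$e=\frac{x-y}{|x-y|},\qquad m=|t|+|s|\le2h,\qquad\bar\rho=\max\{\rho(x,t),\rho(y,s)\}.$$
Note that $0<\tau\le(t-s)m\le m^2$, and hence $\tau^{5/4}\le(t-s)m^{3/2}$.

\smallskip
\textbf{Step 1 -- The maximum is interior.}
If $|t|=h$ or $|s|=h$, then \eqref{gap} gives $Z(x,y)\le(1+\delta)(t-s)-|x-y|<0$. So $|t|,|s|<h$.

By \eqref{lip} we have $t-s-|x-y|\le\eps(t-s)\le\eps m$. Thus $Z(x,y)>0$ implies $\eps\bar\rho^4\le\eps m+\delta m^{5/2}$, and so
$$\bar\rho^4\le4h^{-1/2}m\le8h^{1/2}.$$
In particular $|x|,|y|\le\bar\rho+2h<1$, and both points are interior to $D$. The same bound gives $\eps\bar\rho^2\le2\delta h^{7/4}m^{1/2}\le\delta h\,m^{1/2}$. Using $\tau\le m^2$, we conclude that
\be\label{kappa}
\eps\bar\rho^2\le h\kappa\quad\text{and}\quad\delta\tau^{1/4}\le\kappa,\qquad\text{where }\ \kappa:=\delta\,\tau^{-3/4}m^2.
\ee

\smallskip
\textbf{Step 2 -- Neither point is a zero of $u$.}
Suppose that $t=0$. Then $x\ne0$, so $\sigma:=4\eps|x|^3\in(0,1/2)$. We keep $y$ fixed and move $x$ to $x+\xi$. Since $u(x+\xi)=O(|\xi|)$, the positive quantity $\tau$ changes by $O(|\xi|^2)$. Therefore
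$$0\ge Z(x+\xi,y)-Z(x,y)=(u+2\sigma|u|)(x+\xi)-\Big(e+\sigma\frac x{|x|}\Big)\cdot\xi+O(|\xi|^2),$$
with an error that may depend on $x$ and $y$. Thus $(1+2\sigma)u^+-(1-2\sigma)u^--\psi$ has a local maximum at $x$, for a quadratic polynomial $\psi$ with $1-\sigma\le|\nabla\psi(x)|\le1+\sigma$. Lemma \ref{touch} gives the contradiction
$$1>\frac{|\nabla\psi(x)|}{1+2\sigma}\ge G\Big(\frac{|\nabla\psi(x)|}{1-2\sigma}\Big)>G(1)=1.$$

If $s=0$, we move $y$ instead and set $\sigma=4\eps|y|^3$. Now $(1-2\sigma)u^+-(1+2\sigma)u^--\psi$ has a local minimum at $y$, with the same bounds on $|\nabla\psi(y)|$. This is again impossible, since it gives
$$1<\frac{|\nabla\psi(y)|}{1-2\sigma}\le G\Big(\frac{|\nabla\psi(y)|}{1+2\sigma}\Big)<1.$$

\smallskip
\textbf{Step 3 -- Contradiction.}
We now know that $t,s\ne0$. Hence $u$ is $C^1$ near $x$ and $y$, and $\Psi$ is $C^2$ near $(x,y,t,s)$. At this point, the first and second derivatives of the two terms $\eps\rho^4$ are bounded by $C\eps\bar\rho^2$; here we use $\rho(x,t)\le|x|$ and $\rho(y,s)\le|y|$. Each of the quantities $\Psi_t-1$, $\Psi_s+1$, $\Psi_x+e$, $\Psi_y-e$ has size at most $C\delta$. Since the gradient of $Z$ vanishes, $p:=\nabla u(x)$ and $q:=\nabla u(y)$ satisfy
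\be\label{pq}
|p-e|+|q-e|\le C\delta\le Ch.
\ee

Let $Q(\xi,\eta)$ be the Hessian quadratic form of $\Psi$, evaluated on the vector $(\xi,\eta,p\cdot\xi,q\cdot\eta)$. By Taylor's formula for $\Psi$,
\begin{align*}
0\ge Z(x+\xi,y+\eta)-Z(x,y)={}&\Psi_t\,\big(u(x+\xi)-t\big)+\Psi_s\,\big(u(y+\eta)-s\big)\\
&+\Psi_x\cdot\xi+\Psi_y\cdot\eta+\tfrac12Q(\xi,\eta)+o(|\xi|^2+|\eta|^2).
\end{align*}
The constants $\Psi_t$ and $-\Psi_s$ are positive, so $\Psi_tu$ and $-\Psi_su$ solve the equation near $x$ and $y$. We absorb the last term in a small multiple of $|\xi|^2+|\eta|^2$ and apply Theorem \ref{sums}. This gives $X,Y$ with $\F(X)\ge0\ge\F(Y)$ and
\be\label{XY}
X\xi\cdot\xi-Y\eta\cdot\eta\le-Q(\xi,\eta)+h\kappa\,(|\xi|^2+|\eta|^2)\qquad\text{for all }\xi,\eta.
\ee

We use \eqref{XY} for $\xi=\eta$ an arbitrary unit vector, and for $\xi=-\eta=e$. In both cases $|x-y|$ contributes nothing to $Q$. By \eqref{kappa}, the terms $\eps\rho^4$ contribute at least $-Ch\kappa$. The term $\delta\tau^{5/4}$ contributes
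$$\tfrac54\,\delta\tau^{-3/4}\big(|t|\,p\cdot\xi-|s|\,q\cdot\eta\big)^2+\tfrac52\,\delta\tau^{1/4}\big[(\sgn t)(p\cdot\xi)^2-(\sgn s)(q\cdot\eta)^2\big].$$
The square bracket is at least $-Ch$, by \eqref{pq} and because $\sgn t\ge\sgn s$. The first term is nonnegative, and it is at least $(1-Ch)\kappa$ when $\xi=-\eta=e$. Using \eqref{kappa} once more, we obtain
$$X-Y\le Ch\kappa\,I,\qquad(X-Y)e\cdot e\le-(1-Ch)\kappa.$$
Consequently
$$0\le\F(X)-\F(Y)\le\M^+(X-Y)\le\big(n\Lambda Ch-\lambda(1-Ch)\big)\kappa.$$
The right-hand side is negative when $h$ is a small universal constant.
\end{proof}

\section{Improvement of flatness}

This section follows the compactness method of De Silva \cite{D} and of \cite{DFS}. The barrier in Step 2 is of the kind used in \cite[Section 5]{DS2}.

\begin{proof}[Proof of Proposition \ref{flat}]
With $C_1,\alpha$ from Theorem \ref{lin}, fix $r\le1/4$ such that $C_1r^\alpha\le1/4$, and let $C_0=2C_1$. Suppose that the statement fails for sequences $u_k$, $\beta_k$ and $\eps_k\to0$. After rotations $e=e_n$, and $u_k$ is a solution for a rotated operator $\F_k$. Passing to a subsequence, we have $\beta_k\to\beta$ and $\F_k\to\F_*$. Set
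$$w_k=T_{\beta_k}u_k,\qquad v_k=\frac{w_k-x_n}{\eps_k},\qquad\gamma=\frac{\beta G'(\beta)}{G(\beta)}\ge0.$$
Since $G$ is $C^1$,
\be\label{G}
G_{\beta_k}(1+t_k)=1+\gamma t_k+o(\eps_k)\qquad\text{if } t_k=O(\eps_k).
\ee
We have $|v_k|\le1$, and $\F_k(D^2v_k)=0$ where $|x_n|>\eps_k$. So we may assume that $v_k$ converges locally uniformly in $B_1\setminus L$ to a solution $v$ of $\F_*(D^2v)=0$. For $x\in B_1$, let $\underline v(x)$ and $\overline v(x)$ be the lower and upper limits of $v_k(y)$ as $k\to\infty$ and $y\to x$.

\smallskip
\textbf{Step 1 -- Comparison.}
Call $\varphi=P+px_n^+-qx_n^-$ a \emph{barrier} if $p>\gamma q$ and $P$ is a quadratic polynomial with $\M^-(D^2P)>0$ and $\p_nP=0$ on $L$. We claim that if $O\Subset B_1$ is open and $\underline v\ge\varphi$ on $\p O$, then $\underline v\ge\varphi$ in $O$.

If not, then for infinitely many $k$ the function
$$v_k-P-pw_k^++qw_k^-=\frac{(1-\eps_kp)w_k^+-(1-\eps_kq)w_k^--\psi_k}{\eps_k},\qquad\psi_k:=x_n+\eps_kP,$$
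which differs from $v_k-\varphi$ by $O(\eps_k)$, has a local minimum at some $z_k\in O$. Since $\F_k(D^2\psi_k)>0$, Lemma \ref{touch} forces $w_k(z_k)=0$. Then $z_k$ is within $\eps_k$ of $L$, so $|\nabla\psi_k(z_k)|=1+O(\eps_k^2)$. Lemma \ref{touch} and \eqref{G} now give $1+\eps_kp\le1+\eps_k\gamma q+o(\eps_k)$, contrary to $p>\gamma q$. The same argument at a maximum proves the claim for $-\overline v$ in place of $\underline v$.

\smallskip
\textbf{Step 2 -- Uniform convergence.}
We show that $\underline v=\overline v$ on $L$. It suffices to prove that $\sup\overline v-\inf\underline v$ decreases by a fixed factor when a ball centered on $L$ is shrunk by a fixed factor. The class of barriers is invariant under dilations, translations along $L$, positive multiples and addition of constants. So we may assume that $0\le\underline v\le\overline v\le1$ in $B_1$, and also that $v(e_n/2)\ge1/2$, since otherwise we work with $1-\overline v$.

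With $K=n\Lambda/\lambda$, consider the barrier and the cylinder
\begin{gather*}
\varphi=\tfrac1{16}-|x'|^2+Kx_n^2+(\gamma K+1)x_n^+-Kx_n^-,\\
O=\{|x'|<\tfrac12,\ -\tfrac12<x_n<\theta\}.
\end{gather*}
If $\theta>0$ is small, then $\varphi\le1$ on the top of $O$ and $\varphi\le0$ on the rest of $\p O$. The Harnack inequality gives $v\ge c>0$ on the top. By Step 1, $\underline v\ge c\varphi$ in $O$, so $\underline v\ge c/32$ in a fixed ball around $0$. This is the required decay. Hence $v$ extends continuously to $B_1$, $v_k\to v$ locally uniformly, and $v(0)=0$.

\smallskip
\textbf{Step 3 -- Conclusion.}
Suppose that $P(x')+px_n^+-qx_n^-$ touches $v$ from below at $z\in L$, with $p>\gamma q$. Adding $-|x'-z'|^2+Nx_n^2-\mu|x_n|$, with $N$ large and $\mu>0$ small, we get a barrier that touches $v$ strictly from below at $z$. Raising it slightly contradicts Step 1. The same applies to $-v$.

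Thus Theorem \ref{lin} applies to $v$. With its $\xi'$ and $q$, put
$$\beta_k'=\beta_k(1+\eps_kq),\qquad e_k'=\frac{(\eps_k\xi',1)}{|(\eps_k\xi',1)|}.$$
Then $|\beta'_k-\beta_k|\le C_0\eps_k$. By \eqref{G} we have, uniformly in $B_r$,
$$T_{\beta_k'}u_k-x\cdot e_k'=\eps_k\big(v-\xi'\cdot x'-\gamma qx_n^++qx_n^-\big)+o(\eps_k).$$
For large $k$ this is at most $r\eps_k/2$ in absolute value, which contradicts the choice of $u_k$.
\end{proof}

\end{document}
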